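\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{{\mathrm i}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\ee}{{\mathrm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Th}{\Theta}
\newcommand{\ti}{\tilde}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\gB}{\mathscr B}
\newcommand{\gL}{\mathscr L}
\newcommand{\gS}{\mathscr S}
\newcommand{\md}{_{\mathrm{med}}}
\newcommand{\ev}{^{\mathrm{ev}}}
\newcommand{\od}{^{\mathrm{od}}}
\newcommand{\tpd}{{\frac{\pi}{2}}}
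\newcommand{\defeq}{\coloneqq}
\newcommand{\toi}{\big(\tfrac{\tau}{\I}\big)}
\newcommand{\zoi}{\big(\tfrac{z}{\I}\big)}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\mean{\langle}{\rangle}

\title[Partial theta series and Poisson summation]{Resurgence of Partial Theta Series\\ by Poisson Summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han, Li, Sauzin and Sun showed that a partial theta series
$\sum_{n\ge1} n^\nu f(n)\,\ee^{\I\pi n^2\tau/M}$, with $f$ periodic, is the sum of a monomial, the median sum of a resurgent series and an exponentially small term, and that its Stokes phenomena are given by the Discrete Fourier Transform of~$f$. We give a short elementary proof, for all $\nu\ge0$ and all~$f$ at once. After a quadratic change of variable, each nonzero frequency in the Poisson summation formula is a lateral Laplace transform of an algebraic function with one branch point. Positive frequencies pass to the right of that point and negative frequencies to the left, which is why the median sum appears.
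\end{abstract}

\maketitle

Let $\nu\ge0$ and $M\ge1$ be integers and let $f\colon\Z\to\C$ be $M$-periodic. This note is about the relation between the \emph{partial theta series}
\[
\Th(\tau;\nu,f,M)\defeq\sum_{n\ge1}n^\nu f(n)\,\ee^{\I\pi n^2\tau/M},
\qquad \tau\in\HH\defeq\{\IM\tau>0\},
\]
and the formal series
\[
\ti\Th(\tau;\nu,f,M)\defeq\sum_{p\ge0}\frac{L(-2p-\nu,f)}{p!}\Big(\frac{\pi\I}{M}\Big)^p\tau^p,
\]
where $L(s,f)$ is the analytic continuation of $\sum_{n\ge1}f(n)n^{-s}$. We drop the parameters when no confusion can arise.

The main result of Han, Li, Sauzin and Sun \cite[Theorem~2]{HLSS} is that $\ti\Th$ is resurgent and that $\Th$ is its median sum in \'Ecalle's sense, up to an explicit monomial and an exponentially small term. Their Theorems~3 and~4 complete it by computing that term and the two lateral sums, which gives modularity or quantum modularity according to parity. We prove these three theorems, under the same numbers.

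The proof in \cite{HLSS} represents $\Th$ as a contour integral of the generating function $\sum n^\nu f(n)\ee^{-nt}$ and reaches the Borel transform of~$\ti\Th$ by a convolution. It then calls on two general results: convolution preserves endless continuability, and median summation is multiplicative. The Stokes phenomena are obtained as sums of residues. We need none of these steps. Our tools are Dirichlet's theorem on Fourier series, Cauchy's theorem and the Gaussian integral, and the whole argument rests on one identity, Theorem~\ref{thmkey}.

Several ingredients have precedents. For $\nu=1$ and $f=\big(\frac{12}{\cdot}\big)$, Costin and Garoufalidis~\cite{CG} wrote the Borel transform as a series of algebraic functions and expressed the median sum through the error function. Crew, Fantini, Goswami, Osburn and Wheeler~\cite{CFGOW} extended this to a family of even~$f$, starting from the formal series and using a Hadamard product and residues. These formulas are the closest to ours. We travel in the opposite direction, from the function to the series, so that the median sum does not have to be identified afterwards. Median summation of Eichler integrals of half-integral weight is treated in \cite{MR,CCFR}. Poisson summation is a familiar source of transformation laws for false theta functions; see for instance \cite{BN,MT,Mur,Rag}. Finally, taking the phase of an integral as the new variable is the classical device of the method of steepest descents, whose link with Borel summation is explained in \cite{Din,BH}. What we add is the observation that this device, applied to each term of the Poisson formula, proves the full theorem.

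\section{From partial theta series to incomplete Gaussian integrals}\label{secPoisson}

We use the notation
\[
\hat f(n)=U_Mf(n)\defeq\frac1{\sqrt M}\sum_{\ell\bmod M}f(\ell)\,\ee^{-2\pi\I\ell n/M},
\qquad \mean f\defeq\frac{\hat f(0)}{\sqrt M},
\qquad \xi_n\defeq\frac{\I\pi n^2}{M},
\]
and the principal branch for powers of $\tau/\I$. For $n\in\Z$, the integrals
\begin{equation}\label{eqI}
I_n^\pm(\tau)\defeq\int_0^{\pm\infty}u^\nu\,\ee^{\I\pi(u^2\tau+2nu)/M}\,\dd u
\end{equation}
are holomorphic in~$\HH$ and satisfy $I_{-n}^+=-(-1)^\nu I_n^-$.

Fix $\tau\in\HH$. Let $g(u)\defeq u^\nu\ee^{\I\pi u^2\tau/M}$ for $u>0$, $g(u)\defeq0$ for $u<0$, and $g(0)\defeq\frac12g(0^+)$. The $M$-periodic function $\sum_{k\in\Z}g(x+kM)$ is piecewise~$C^1$ and is everywhere the mean of its one-sided limits. By Dirichlet's theorem,
\[
\sum_{k\in\Z}g(x+kM)=\lim_{N\to\infty}\frac1M\sum_{\abs n\le N}I_n^+(\tau)\,\ee^{-2\pi\I nx/M}
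\qquad\text{for all } x\in\R.
\]
Multiplying by $f(x)$ and summing over $x=0,\dots,M-1$, we get the Poisson formula
\begin{equation}\label{eqPoisson}
\Th=P+\kappa+\frac1{\sqrt M}\sum_{n\ge1}\Big(\hat f(n)\,I_n^+-(-1)^\nu\hat f(-n)\,I_n^-\Big),
\end{equation}
where
\[
P(\tau;f)\defeq\mean f I_0^+=\tfrac12\Gamma\big(\tfrac{\nu+1}2\big)\mean f\big(\tfrac\pi M\cdot\tfrac\tau\I\big)^{-\frac{\nu+1}2},
\qquad
\kappa\defeq\begin{cases}-\frac12f(0)&\text{if }\nu=0,\\ 0&\text{if }\nu\ge1.\end{cases}
\]

\subsubsection*{Splitting by parity}
Write $f=f^++f^-$ with $f^\pm(n)\defeq\frac12\big(f(n)\mp(-1)^\nu f(-n)\big)$. In terms of the odd and even parts of~$f$, the pair $(f^+,f^-)$ is $(f\od,f\ev)$ for even~$\nu$ and $(f\ev,f\od)$ for odd~$\nu$. Since $U_M$ preserves parity, applying \eqref{eqPoisson} to $f^+$ and to~$f^-$ gives
\begin{equation}\label{eqdec}
\boxed{\;\Th=P+\Th^++\Th^-\;}
\end{equation}
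with
\begin{gather}
\label{eqThp}
\Th^+\defeq\kappa+\frac1{\sqrt M}\sum_{n\ge1}\hat f^+(n)\,(I_n^++I_n^-),\\
\label{eqThm}
\Th^-\defeq E(\tau;f^-),\qquad\text{where}\quad
E(\tau;f)\defeq\frac1{\sqrt M}\sum_{n\ge1}\hat f(n)\,(I_n^+-I_n^-).
\end{gather}

\begin{rem}
Equivalently, $\Th^\pm=\Th(\tau;\nu,f^\pm)-P(\tau;f^\pm)\pm\kappa$. These are the functions called $\Th^\pm$ in \cite[\S\S3--4]{HLSS}, where they are introduced as contour integrals.
\end{rem}

\subsubsection*{The complete Gaussian integral}
The difference $I_n^+-I_n^-$ is an integral over all of~$\R$. Differentiating the Fourier transform of a Gaussian $\nu$ times, we find
\begin{equation}\label{eqGauss}
I_n^+-I_n^-=\sqrt M\,\toi^{-\frac12}\Big(\frac M{2\pi\I}\frac{\partial}{\partial x}\Big)^{\nu}\ee^{-\I\pi x^2/(M\tau)}\Big|_{x=n}.
\end{equation}
For $\abs\tau\le1$ and $n\ge1$, this is $O\big(\abs\tau^{-\nu-\frac12}n^\nu\ee^{-\pi n^2Y/M}\big)$ with $Y\defeq\IM(-1/\tau)$. Let $\tau\to0$ non-tangentially, that is, within a sector $\eps<\arg\tau<\pi-\eps$. Then $Y\ge\abs\tau^{-1}\sin\eps$, hence
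\begin{equation}\label{eqsmall}
\Th^-=O\big(\ee^{-c\IM(-1/\tau)}\big)\qquad\text{for every } 0<c<\tfrac\pi M.
\end{equation}

\section{A change of variable that produces Laplace transforms}\label{seckey}

Let $\Omega\defeq\C\setminus[\xi_1,\I\infty)$. Suppose that $\phi$ is holomorphic in~$\Omega$, has polynomial growth, and extends continuously to each bank of the cut. We write $\phi(\xi+0)$ and $\phi(\xi-0)$ for its limits on the imaginary axis from the right and from the left. The \emph{lateral Laplace transforms}
\[
\gL_\pm\phi(\tau)\defeq\int_0^{\I\infty}\ee^{-\xi/\tau}\phi(\xi\pm0)\,\dd\xi
\]
are holomorphic in~$\HH$. If $\gL^\theta$ denotes the Laplace integral along $\ee^{\I\theta}\R_{\ge0}$, then Cauchy's theorem gives $\gL_\pm\phi=\gL^{\tpd\mp\eps}\phi$ for $\eps<\arg\tau<\pi-\eps$.

We apply this to powers of
\begin{equation}\label{eqw}
w_n(\xi)\defeq n\Big(\sqrt{1-\xi/\xi_n}-1\Big),\qquad n\ge1,
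\end{equation}
where the square root is the principal one.

\begin{thm}\label{thmkey}
For all $n\ge1$ and $\tau\in\HH$,
\begin{equation}\label{eqkey}
I_n^\pm(\tau)=\frac{\tau^{-\nu-2}}{\nu+1}\,\gL_\pm\big[w_n^{\nu+1}\big](\tau).
\end{equation}
\end{thm}

\begin{proof}
Both sides are holomorphic, so we may take $\tau=\I y$ with $y>0$. The exponential in~\eqref{eqI} is then $\ee^{-\xi(u)/\tau}$, where
\[
\xi(u)\defeq\frac\pi M\big(2nyu+\I y^2u^2\big),\qquad u\in\R,
\]
describes the parabola with vertex~$0$ and focus~$\xi_n$. We have $1-\xi(u)/\xi_n=(1+\I yu/n)^2$, and $1+\I yu/n$ has positive real part, so $w_n(\xi(u))=\tau u$. An integration by parts yields
\[
I_n^\pm=\frac1{(\nu+1)\tau}\int_0^{\pm\infty}u^{\nu+1}\ee^{-\xi(u)/\tau}\xi'(u)\,\dd u
=\frac{\tau^{-\nu-2}}{\nu+1}\int_{\mathcal C_\pm}\ee^{-\xi/\tau}w_n(\xi)^{\nu+1}\,\dd\xi,
\]
where $\mathcal C_+$ and $\mathcal C_-$ are the right and left halves of the parabola, both starting from~$0$. By Cauchy's theorem, each half can be moved onto its own side of $\I\R_{\ge0}$. Indeed, the horizontal segment joining them at height~$T$ has length $O(\sqrt T)$, and $\abs{\ee^{-\xi/\tau}}=\ee^{-T/y}$ on it.
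\end{proof}

\section{An explicit Borel transform and its three sums}\label{secBorel}

Formulas \eqref{eqThp} and \eqref{eqkey} lead us to the function
\begin{equation}\label{eqPhi}
\boxed{\;\Phi(\xi)\defeq\kappa\,\xi+\sum_{n\ge1}b_n\,w_n(\xi)^{\nu+1},\qquad
b_n\defeq\frac{2\hat f^+(n)}{(\nu+1)\sqrt M}.\;}
\end{equation}
To check convergence, note that $w_n(w_n+2n)=\I M\xi/\pi$ and $\RE(w_n+2n)\ge n$. Hence
\[
\abs{w_n}\le\frac{M\abs\xi}{\pi n}
\qquad\text{and}\qquad
w_n=\frac{\I M\xi}{2\pi n}-\frac{w_n^2}{2n}.
\]
The inequality is enough when $\nu\ge1$. When $\nu=0$ we also use the equality: $\hat f^+$ is then odd and periodic, so it has bounded partial sums and $\sum b_n/n$ converges. In both cases the series \eqref{eqPhi} converges uniformly on bounded subsets of~$\Omega$, banks included, and its partial sums are bounded by
\begin{equation}\label{eqbound}
C\abs\xi^{\nu+1}(1+\abs\xi)
\end{equation}
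with a fixed constant~$C$. By dominated convergence and Theorem~\ref{thmkey},
\begin{equation}\label{eqS}
S_\pm\defeq\tau^{-\nu-2}\gL_\pm\Phi=\kappa+\frac2{\sqrt M}\sum_{n\ge1}\hat f^+(n)\,I_n^\pm
=\Th^+\pm E(\tau;f^+).
\end{equation}
It remains to read \eqref{eqPhi} and \eqref{eqS} in the language of resurgence \cite{Eca81,MS}. We recall each notion as it is needed.

\subsubsection*{Resurgence}
The formal Borel transform is defined by $\gB\tau^{k+1}=\xi^k/k!$ for $k\ge0$ and $\gB1=\delta$, a symbol whose Laplace transform is~$1$. By \eqref{eqbound}, the Taylor series of~$\Phi$ has the form $\sum_{p\ge0}a_p\,\xi^{p+\nu+1}/(p+\nu+1)!$. With $\ti A\defeq\sum_{p\ge0}a_p\tau^p$, this means
\[
\Phi=\gB\big(\tau^{\nu+2}\ti A\big),\qquad \gB\ti A=a_0\,\delta+\Phi^{(\nu+2)}.
\]
We shall see below that $\ti A=\ti\Th$.

In the disc $\abs\xi<\abs{\xi_{r+1}}$, the terms of \eqref{eqPhi} with $n>r$ have a holomorphic sum, and each of the terms with $n\le r$ is a polynomial in $\sqrt{1-\xi/\xi_n}$. So $\Phi$ and its derivatives can be continued analytically along every path in $\C\setminus\{\xi_n\}_{n\ge1}$ that starts from~$0$. In particular $\gB\ti A$ is endlessly continuable, which is the meaning of ``$\ti A$ is \emph{resurgent} in $1/\tau$''.

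\subsubsection*{The lateral sums}
The Borel sum in a nonsingular direction is $\gS^\theta\ti A\defeq\gL^\theta\gB\ti A$. The derivatives of~$\Phi$ have polynomial growth along such a ray, by Cauchy's inequalities, so integration by parts gives $\gS^\theta\ti A=\tau^{-\nu-2}\gL^\theta\Phi$. Thus
\[
S_\pm=\gS^{\tpd\mp\eps}\ti A.
\]
Letting $\theta$ vary in $(-\frac{3\pi}2,\tpd)$ continues $S_+$ to the sector $-2\pi<\arg\tau<\pi$. Letting it vary in $(\tpd,\frac{5\pi}2)$ continues $S_-$ to $0<\arg\tau<3\pi$.

Let $R_N$ be $\Phi$ minus its Taylor terms of degree $<N$. There is $K>0$ such that $\abs{R_N(\xi)}\le K^N\abs\xi^N$ on~$\Omega$ for all $N\ge\nu+2$. This follows from Cauchy's inequalities for $\abs\xi\le\frac12\abs{\xi_1}$, and from these together with \eqref{eqbound} elsewhere. Therefore
\[
\abs{\gL^\theta R_N(\tau)}\le K^NN!\,\Big(\frac{\abs\tau}{\cos(\theta-\arg\tau)}\Big)^{N+1}
\qquad\text{if }\abs{\theta-\arg\tau}<\tfrac\pi2 .
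\]
This says that $S_\pm$ has the $1$-Gevrey asymptotic expansion~$\ti A$, uniformly in closed subsectors of its sector. We write $S_\pm\sim_1\ti A$.

\subsubsection*{The median sum}
Let $\xi$ lie between $\xi_r$ and $\xi_{r+1}$, with $r\ge0$. For $\sigma\in\{+,-\}^r$, let $\Phi^\sigma(\xi)$ be the value reached by following the imaginary axis from~$0$ and passing each~$\xi_n$ on the right if $\sigma_n=+$, on the left if $\sigma_n=-$. \'Ecalle's median average \cite{Eca93} is
\[
\Phi\md\defeq\sum_\sigma\lambda_\sigma\Phi^\sigma,\qquad
\lambda_\sigma\defeq\frac{(2j)!\,(2k)!}{4^{r}\,j!\,k!\,r!}=\frac1\pi\int_0^1\frac{t^j(1-t)^k}{\sqrt{t(1-t)}}\,\dd t,
\]
where $\sigma$ has $j$ plus signs and $k$ minus signs. The \emph{median sum} is\footnote{As in the lateral case, the factor $\tau^{-\nu-2}$ accounts for $\nu+2$ integrations by parts, which here remove the non-integrable singularities of $\gB\ti A$. One may instead integrate $\ee^{-\xi/\tau}\gB\ti A$ along the $2^r$ indented paths ending at $\frac12(\xi_r+\xi_{r+1})$, average with the weights~$\lambda_\sigma$, and let $r\to\infty$. The result is the same. Indeed, each branch is obtained by replacing some of $w_1,\dots,w_r$ by $-2n-w_n$. All branches are therefore bounded by a fixed polynomial in~$r$ on the disc of radius $\pi/M$ about the endpoint, and the boundary terms tend to~$0$ by Cauchy's inequalities.}
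\[
\gS^\tpd\md\ti A\defeq\tau^{-\nu-2}\int_0^{\I\infty}\ee^{-\xi/\tau}\,\Phi\md(\xi)\,\dd\xi.
\]

The weights add up to~$1$ and are unchanged when all signs are reversed. So, for each $n\le r$, the paths with $\sigma_n=+$ have total weight~$\frac12$. Now the only singular point of $w_n$ is~$\xi_n$. Its value at the end of the path is thus $w_n(\xi\pm0)$ if $n\le r$ and $\sigma_n=\pm$, and it does not depend on the path if $n>r$. Averaging \eqref{eqPhi} term by term, we obtain
\[
\Phi\md(\xi)=\tfrac12\big(\Phi(\xi+0)+\Phi(\xi-0)\big).
\]
By \eqref{eqS}, it follows that
\begin{equation}\label{eqmed}
\gS^\tpd\md\ti A=\tfrac12(S_++S_-)=\Th^+\qquad\text{on }\HH.
\end{equation}

\subsubsection*{The coefficients}
We identify $\ti A$ by the usual Mellin transform argument, as in~\cite{LZ}. For $\RE s>\frac{\nu+1}2$, termwise integration gives
\[
\int_0^\infty\Th(\I y)\,y^{s-1}\,\dd y=\Gamma(s)\Big(\frac M\pi\Big)^sL(2s-\nu,f).
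\]
The function $\Th(\I y)$ decays exponentially as $y\to\infty$. By \eqref{eqdec}, \eqref{eqsmall} and \eqref{eqmed}, we have $\Th(\I y)-P(\I y)\sim\sum a_p(\I y)^p$ as $y\to0$. Subtracting $P$ and finitely many of these terms on $(0,1)$, we see that the integral extends meromorphically to~$\C$, with at most a simple pole at $s=-p$, of residue~$\I^pa_p$. Since $\Gamma$ has residue $(-1)^p/p!$ there,
\[
\I^pa_p=\frac{(-1)^p}{p!}\Big(\frac\pi M\Big)^pL(-2p-\nu,f).
\]
Thus $\ti A=\ti\Th$, and we have proved the main theorem:

\begin{thm}\label{thmmain}
For every $\nu\ge0$ and every $M$-periodic~$f$, the decomposition
\[
\Th(\tau;\nu,f,M)=\tfrac12\Gamma\big(\tfrac{\nu+1}2\big)\mean f\big(\tfrac\pi M\cdot\tfrac\tau\I\big)^{-\frac{\nu+1}2}+\Th^+(\tau)+\Th^-(\tau)
\]
holds on~$\HH$ and has the following properties, where $\tau\to0$ non-tangentially.
\begin{itemize}
\item The series $\ti\Th$ is resurgent in $1/\tau$. Its Borel transform is $L(-\nu,f)\,\delta+\Phi^{(\nu+2)}$, with $\Phi$ given by~\eqref{eqPhi}, and it continues analytically along all paths in $\C\setminus\{\xi_n\}_{n\ge1}$.
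\item One has $\Th^+=\gS^\tpd\md\ti\Th=\frac12\big(\gS^{\tpd-\eps}+\gS^{\tpd+\eps}\big)\ti\Th$, and $\Th^+\sim_1\ti\Th$.
\item One has $\Th^-=O(\ee^{-c\IM(-1/\tau)})$ for every $0<c<\frac\pi M$.
\end{itemize}
In particular $\Th^+$ and $\Th^-$ stay bounded. If $\mean f\ne0$, the monomial therefore dominates and $\abs\Th\to\infty$.
\end{thm}

\begin{rem}
Formula~\eqref{eqPhi} shows that $\ti\Th(\tau;\nu,f)=\kappa+\ti\Th(\tau;\nu,f^+)$. It also shows that $\xi_n$ is a branch point exactly when $\hat f^+(n)\ne0$, because the polynomial $(X-1)^{\nu+1}$ is not even. Hence $\ti\Th$ diverges unless $f^+=0$.
\end{rem}

\begin{rem}
The theorem applies at every $\alpha\in\Q$. If $M'$ is a period of the function $f_\alpha(n)\defeq f(n)\ee^{\I\pi n^2\alpha/M}$, then
\[
\Th(\alpha+\tau;\nu,f,M)=\Th\big(\tfrac{M'}M\tau;\nu,f_\alpha,M'\big).
\]
So $\Th$ has a finite non-tangential limit at~$\alpha$ if and only if $\mean{f_\alpha}=0$, and the limit is then $L(-\nu,f_\alpha)$.
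\end{rem}

\section{Stokes phenomena without residues}\label{secStokes}

By \eqref{eqThm} and \eqref{eqS}, we have for every $\nu\ge0$
\[
\Th^-=E(\tau;f^-),\qquad
\big(\gS^{\tpd-\eps}-\gS^{\tpd+\eps}\big)\ti\Th=2E(\tau;f^+),
\]
and $E$ has already been computed in~\eqref{eqGauss}. When $\nu=1$, the differentiation there produces the factor $-n/\tau=\I n\,(\tau/\I)^{-1}$. Hence
\begin{equation}\label{eqE}
E(\tau;f)=\I^\nu\toi^{-\frac12-\nu}\,\Th(-\tau^{-1};\nu,\hat f)\qquad\text{for }\nu\in\{0,1\}.
\end{equation}

\subsection*{The Modular Part}
Inserting \eqref{eqE} into Theorem~\ref{thmmain}, and separating the constant~$\kappa$ from~$\ti\Th$, we get

\begin{thm}\label{thmDFT}
For every $M$-periodic~$f$ and every $\tau\in\HH$,
\begin{align*}
\Th(\tau;0,f)&=\tfrac12\hat f(0)\toi^{-\frac12}-\tfrac12f(0)+\gS^\tpd\md\ti\Th(\tau;0,f\od)
+\toi^{-\frac12}\Th(-\tau^{-1};0,\hat f\ev),\\[1ex]
\Th(\tau;1,f)&=-\frac{\sqrt M\,\hat f(0)}{2\pi\I\tau}+\gS^\tpd\md\ti\Th(\tau;1,f\ev)
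+\I\toi^{-\frac32}\Th(-\tau^{-1};1,\hat f\od).
\end{align*}
\end{thm}

When $f$ has the parity of~$\nu$, the median sum disappears and these are the classical inversion formulas of weights $\frac12$ and~$\frac32$.

\subsection*{The Quantum Modular Part}
When $f$ has the opposite parity, $f=f^+$ and $\Th^-=0$. Then \eqref{eqS} reads
\[
\Th-P\pm E(\tau;f)=S_\pm ,
\]
for any $\nu\ge0$. With \eqref{eqE} and the properties of~$S_\pm$ proved in Section~\ref{secBorel}, this gives

\begin{thm}\label{thmQM}
Let $\nu=0$ and $f$ be odd, or let $\nu=1$ and $f$ be even. Then
\[
G_\pm(\tau)\defeq\Th(\tau;\nu,f)\pm\I^\nu\toi^{-\frac12-\nu}\Th(-\tau^{-1};\nu,\hat f)+\frac{M\mean f}{2\pi\I\tau}
\]
is the Borel sum $\gS^{\tpd\mp\eps}\ti\Th(\tau;\nu,f)$. The function $G_+$ extends analytically to $-2\pi<\arg\tau<\pi$, the function $G_-$ extends to $0<\arg\tau<3\pi$, and $G_\pm\sim_1\ti\Th$ in these sectors.
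\end{thm}

The statement applies componentwise to any vector~$F$ of such functions. If $U_MF=JF$ for a matrix~$J$, then $\Th(-\tau^{-1};\nu,\hat F)=J\,\Th(-\tau^{-1};\nu,F)$. The form given in~\cite{HLSS} is the case where $F$ is an eigenvector of~$U_M$, or where $F=\begin{psmallmatrix}f\\ \hat f\end{psmallmatrix}$ and $J=\begin{psmallmatrix}0&1\\(-1)^{\nu+1}&0\end{psmallmatrix}$.

\section{Other modular transformations}

No further analysis is needed to pass from $\tau\mapsto-1/\tau$ to a general modular transformation. We follow the reduction indicated in~\cite{HLSS} and supply the computation.

Assume that $M$ is even and that $f(-n)=\rho f(n)$ with $\rho=\pm1$. Let $\gamma=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\operatorname{SL}(2,\Z)$ with $c>0$. Put $z\defeq c\tau+d$ and $N\defeq cM$. For even~$k$, the function $\Lambda_k(n)\defeq\ee^{\I\pi n^2/k}$ is $k$-periodic. Define
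\[
H\defeq U_N(\Lambda_N^af),\qquad h\defeq\Lambda_N^dH.
\]
Both functions have the parity of~$f$. In the sum defining $H(n)$, replace $\ell$ by $\ell+dn$ and use
\[
a(\ell+dn)^2-2(\ell+dn)n+dn^2=a\ell^2+2bc\,\ell n+bcd\,n^2 .
\]
The result is
\[
h(n)=\frac{\Lambda_M^{bd}(n)}{\sqrt N}\sum_{\ell\bmod N}f(\ell+dn)\,\Lambda_N^a(\ell)\,\ee^{2\pi\I b\ell n/M},
\]
so $h$ is $M$-periodic. Since $U_NH=\rho\,\Lambda_N^af$ and $\gamma(\tau)=(a-z^{-1})/c$, we have
\[
\Th(z;\nu,H,N)=\Th(\tau;\nu,h,M),\qquad
\Th(-z^{-1};\nu,U_NH,N)=\rho\,\Th\big(\gamma(\tau);\nu,f,M\big).
\]
Theorems~\ref{thmDFT} and~\ref{thmQM}, applied to the $N$-periodic function~$H$ at the point~$z$, now give \cite[Theorem~6]{HLSS}:

\begin{cor}
If $f$ is even, then
\begin{gather*}
f(0)+2\Th\big(\gamma(\tau);0,f,M\big)=\zoi^{\frac12}\big(h(0)+2\Th(\tau;0,h,M)\big),\\
\Th(\tau;1,h,M)\pm\I\zoi^{-\frac32}\Th\big(\gamma(\tau);1,f,M\big)
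=\frac{\I\sqrt N f(0)}{2\pi z}+\gS^{\tpd\mp\eps}\ti\Th(z;1,H,N).
\end{gather*}
If $f$ is odd, then
\begin{gather*}
\Th\big(\gamma(\tau);1,f,M\big)=\I\zoi^{\frac32}\Th(\tau;1,h,M),\\
\Th(\tau;0,h,M)\mp\zoi^{-\frac12}\Th\big(\gamma(\tau);0,f,M\big)
=\gS^{\tpd\mp\eps}\ti\Th(z;0,H,N).
\end{gather*}
\end{cor}

On suitable congruence subgroups, the classical evaluation of quadratic Gauss sums shows that $h$ is a multiple of~$f$. We refer to \cite[\S7]{HLSS} and \cite{GO} for that arithmetic step and the resulting quantum modular forms.

\end{document}
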